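\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title[Stable K3 pairs modulo linear equivalence]{The quotient of the moduli space of stable K3 pairs by linear equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oU}{\overline U}
\newcommand{\oP}{\overline P}
\newcommand{\oR}{\overline R}
\newcommand{\hF}{\widehat F}
\newcommand{\BB}{F^{\mathrm{bb}}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
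\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation}{Notation}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\begin{say}
Fix integers $d,m\ge1$. We consider K3 surfaces $X$ with Du Val singularities and a polarization $L=mL_0$, where $L_0$ is ample, primitive and of degree $2d$. There are three coarse moduli spaces:
\begin{enumerate}
\item the $19$-dimensional space $F$ of the surfaces $(X,L)$, with its Baily--Borel compactification $\BB$;
\item the space $U$ of log canonical pairs $(X,D)$ with $D\in|L|$, with its closure $\oU$ in the moduli space of stable pairs;
\item the space $P$ of all pairs $(X,\epsilon D)$ with $D\in|L|$ and $0<\epsilon\ll1$, with its closure $\oP$ in the moduli space of stable pairs.
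\end{enumerate}
The space $F$ is the quotient of $U$ by the relation $R\subset U\times U$ of linear equivalence.
\end{say}

\begin{say}
In the paper that introduced moduli of stable surface pairs, Alexeev proposed to compactify $F$ by passing to the quotient of $\oU$ \cite[\S5]{Ale94}. He asked whether $R$ extends to a flat equivalence relation on $\oU$, and whether a quotient can be constructed and shown to be projective.

Later work mostly took another route. Alexeev, Engel and Thompson \cite{AET23}, \cite{AE23} choose one distinguished divisor on each surface, and obtain semitoric compactifications that depend on the choice. For the full linear system, Laza \cite{Laz16} described $\oP$ in degree $2$, together with its morphism to $\BB$. For Calabi--Yau pairs polarized by the boundary there is a theory of good moduli spaces \cite{ABB}, \cite{BL}. It recovers the Baily--Borel compactification for K3 surfaces with a nonsymplectic automorphism, but it does not apply to $F$ in general.
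\end{say}

\begin{say}
The purpose of this paper is to answer both of Alexeev's questions in every degree, and to identify the quotient.

The system $|L|$ has a fixed component on some $X$ exactly when $m=1$ and $d\ge2$. These $X$, the \emph{unigonal} surfaces, form a divisor in $F$. In this case let $\hF$ be Looijenga's small modification of $\BB$ which makes that divisor $\QQ$-Cartier \cite{Loo03}. In all other cases put $\hF=\BB$. The variety $\hF$ is normal and projective.

Write $\oU^\nu$, $\oP^\nu$ for the normalizations. A morphism from $\oU^\nu$ or $\oP^\nu$ is \emph{invariant} if it is constant on a general fiber of $U\to F$.
\end{say}

\begin{thm}\label{main}
The map $U\to F$ extends to a morphism $q:\oU^\nu\to\hF$. Every invariant morphism from $\oU^\nu$ to a separated algebraic space of finite type factors uniquely through $q$. The same holds for $\oP^\nu$.
\end{thm}

Thus the separated quotient exists and is projective. In particular, for $m\ge2$ the Baily--Borel compactification is characterized by a universal property in which periods do not appear.

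\begin{thm}\label{notflat}
Let $\oR$ be the closure of $R$ in $\oU\times\oU$. The projection $\oR\to\oU$ is not equidimensional. Hence $R$ does not extend to an equivalence relation which is finite over $\oU\times\oU$ and has flat projections.
\end{thm}

\begin{say}
We use the deformation theory of Kulikov surfaces of Friedman and Scattone \cite{Fri83}, \cite{FS86}, in the form given in \cite{AE23}. Passing to closed points under isotrivial degeneration, and expecting unions of toric surfaces there, are ideas taken from \cite{ABB} and \cite{BL}.

These results concern K3 surfaces only, and we do not claim that $\hF$ carries a universal family.
\end{say}

\begin{notation}
We work over $\CC$. We put $h=h^0(L)=L^2/2+2$, and write lc and slc for log canonical and semi-log canonical. The irreducible components of a surface are not counted among its lc centers. Families over a disc, with coordinate $t$, are meromorphic at $t=0$. We make finite base changes of the disc freely.
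\end{notation}

\section{Overview}

\begin{say}
An invariant morphism cannot distinguish two divisors on the same degenerate surface $X$. Now keep $X$ fixed and move the divisor until it contains an lc center. The stable limit may have a different underlying surface, which the morphism cannot distinguish from $X$ either. After finitely many steps one reaches a surface that degenerates no further. We call it \emph{closed}.
\end{say}

\begin{say}
In Section~\ref{sec:closed} we describe the closed surfaces of Type III. They are spheres glued from planes and quadrics. Planes carry no moduli. Each quadric is rolled up into a cylinder and carries one modulus, which is a period. A cylinder produces a class $f$ with $f^2=0$ and $f\cdot L=1$, and this is how the unigonal divisor enters. It follows that an invariant morphism sees at most $\hF$ over the Type III cusps. Rigidity of abelian varieties carries this to Type II.
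\end{say}

\begin{say}
Conversely, one has to show that the stable pairs do remember this period. The reason, given in Section~\ref{sec:unigonal}, is that the elliptic pencil of a unigonal surface survives as a line bundle on every limit.
\end{say}

\section{The objects}

\begin{defn}
An \emph{arc} is a family of surfaces $(X_t,L_t)\in F$ over the punctured disc. A \emph{model} of the arc is a flat extension $(\cX,\cL)$ over the disc such that $\cL$ is a relatively ample line bundle, $K_\cX\sim0$, and the central fiber $X$ is slc. We call $(X,L)$, where $L=\cL|_X$, a \emph{limit surface}, and we say that the arc \emph{tends to} $X$. One arc may tend to many surfaces.

Let $|L|^\circ\subset|L|$ be the set of divisors containing no component and no lc center of $X$.
\end{defn}

\begin{say}\label{stable}
We recall the following from \cite[\S3]{AET23}, \cite{AE23} and \cite{KX20}. One can fix $\epsilon$, depending only on $L^2$, so that $(X,\epsilon D)$ is slc exactly for $D\in|L|^\circ$. The space $\oP$ is projective. Its points are pairs $(X,D)$ with $X$ a limit surface and $D\in|L|^\circ$. The divisor is relatively Cartier in families.

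The space $\oU$ is projective too \cite{Ale94}, \cite{Kol23}. Lowering the coefficient gives a morphism $\oU^\nu\to\oP^\nu$ \cite{MZ}.
\end{say}

\begin{say}\label{fujino}
For a projective slc pair $(X,B)$ we use these facts from \cite{Fuj14}.
\begin{enumerate}
\item An intersection of lc centers is a union of lc centers. Every union of lc centers is seminormal. An lc center is normal away from the smaller ones.
\item If $A$ is a line bundle and $A-(K_X+B)$ is ample, then $H^i(X,A)=0$ for $i>0$. Moreover, $H^0(X,A)\to H^0(W,A)$ is onto for every union $W$ of lc centers.
\end{enumerate}
The statements in (1) are local and do not need projectivity. By (2), on a limit surface $h^0(L)=h$, and sections of $L$ extend to every deformation of $(X,L)$.
\end{say}

\begin{say}\label{kulikov}
After a base change, every model $\cX$ has a crepant resolution $\cY\to\cX$ which is a Kulikov model \cite[\S3.2]{AE23}. This means that $\cY$ is smooth, $K_\cY\sim0$, and the central fiber $Y$ is reduced with normal crossings. Accordingly the arc has Type I, II or III. The lc centers of $X$ are images of strata of $Y$.

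Since $\cX$ has rational singularities, $H^i(Y,kL)=H^i(X,kL)$ for all $i,k$. In particular $H^1(X,\cO_X)=0$. Moreover, in a deformation of $(Y,L)$ the ring of sections commutes with base change, so it defines a deformation of $(X,L)$.
\end{say}

The next lemma allows us to treat $\oU$ and $\oP$ together. Its proof is the usual nonvanishing argument; compare \cite{Amb99}.

\begin{lem}\label{general}
If $X$ is a limit surface and $D\in|L|$ is general, then $(X,D)$ is slc.
\end{lem}

\begin{proof}
A minimal lc center of $X$ is a point or a smooth curve of genus at most $1$, so $L$ has a nonzero section on it. By \ref{fujino}, $D\in|L|^\circ$.

Suppose that the lc threshold $c$ of $D$ is less than $1$. Let $Z$ be a minimal lc center of $(X,cD)$ contained in $D$. Away from the base locus of $|L|$ the pair $(X,D)$ is slc, by Bertini's theorem. So $Z$ lies in the base locus. Since $(1-c)L$ is ample, \ref{fujino} gives $H^0(Z,L)=0$.

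Therefore $Z$ is a smooth curve, of genus $g$ say. By minimality it misses the lc centers of $X$. Adjunction gives $2g-2\le c\,L\cdot Z<L\cdot Z$, and also $L\cdot Z>0$. Then $H^0(Z,L)\ne0$ by Riemann--Roch, a contradiction.
\end{proof}

\begin{defn}
Let $Z$ be a proper algebraic space with a rational map $\psi:F\dashrightarrow Z$. For a limit surface $X$, let $\Lim_Z(X)\subset Z$ be the set of limits of $\psi$ along the arcs that lie in the domain of $\psi$ and tend to $X$.
\end{defn}

\begin{lem}\label{criterion}
Let $G\subset\oP\times Z$ be the closure of the graph of $P\to F\dashrightarrow Z$.
\begin{enumerate}
\item The fiber of $G$ over $(X,D)$ is $\Lim_Z(X)$. In particular this set is Zariski closed.
\item The map $\oP^\nu\dashrightarrow Z$ is a morphism if and only if all the sets $\Lim_Z(X)$ are finite.
\item The same criterion holds for $\oU^\nu\dashrightarrow Z$.
\end{enumerate}
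\end{lem}

\begin{proof}
A point of $G$ is the limit of an arc in the graph, and the family of stable pairs over this arc is a model. Conversely, $D$ extends to every model with central fiber $X$. This proves (1). Statement (2) follows, because the normalization of $\oP$ maps to $G$ exactly when the birational morphism $G\to\oP$ is finite.

If $(X,D)$ is slc, the proof of (1) applies to the point $(X,D)\in\oU$ as well. Indeed, in a stable deformation of this pair the divisor is flat, hence Cartier, and the canonical sheaf stays trivial. By Lemma~\ref{general} every $X$ has such a $D$. This gives the ``only if'' part of (3). The ``if'' part follows from (2) and \ref{stable}.
\end{proof}

\begin{defn}
Let $P(X)\subset\oP$ be the image of $|L|^\circ$. The limit surface $X$ is \emph{closed} if $P(X)$ is closed in $\oP$.
\end{defn}

\begin{lem}\label{toclosed}
For every limit surface $X$ there is a closed limit surface $X'$ with $\Lim_Z(X)\subset\Lim_Z(X')$ for every $Z$.
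\end{lem}

\begin{proof}
The sets $P(X)$ are irreducible and constructible, and they partition $\oP$. Suppose that $(X',D')$ is the limit of a family of pairs $(X,D_t)$. Every other divisor in $|L'|^\circ$ extends to the same family of surfaces. So the closure of $P(X)$ is a union of sets $P(X')$. One of smallest dimension among them is closed. The inclusion follows from Lemma~\ref{criterion}(1), since $G$ is closed.
\end{proof}

\section{Periods and the space $\hF$}

The references for this section are \cite{FS86}, \cite[\S\S3--5]{AE23} and \cite{Loo03}.

\begin{say}\label{periods}
Take an arc of Type II or III with a Kulikov model $\cY$. Let $H\subset H^2(Y_t,\ZZ)$ be the lattice of monodromy invariant classes. It is the image of $H^2(Y,\ZZ)$. The form on $H\cap L^\perp$ is negative semidefinite. Its radical $I$ has rank $2$ in Type II and rank $1$ in Type III, and $I_\QQ$ is the lowest weight part of the limit mixed Hodge structure. In particular the Hodge index inequality holds in $H$:
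\begin{equation}\label{index}
x^2\,y^2\le(x\cdot y)^2\qquad\text{if }y^2>0 .
\end{equation}

Pairing with a generator of the relative canonical sheaf and letting $t\to0$ gives the \emph{period} $\omega:H\to\CC$. It is defined up to a scalar and is injective on $I$. On $H^2(Y,\ZZ)$ it is the natural map to $H^2(Y,\cO_Y)\simeq\CC$. So every class with zero period comes from a line bundle on $Y$.
\end{say}

\begin{say}\label{fromX}
If the arc tends to $X$, there is a specialization map $H^2(X,\ZZ)\to H$ preserving intersection numbers. Its composition with $\omega$ is the natural map
\[
\eta:H^2(X,\ZZ)\to H^2(X,\cO_X)\simeq\CC .
\]
The surface $X$ is Du Bois \cite[Ch.~6]{Kol13}. Hence $\operatorname{Gr}^0_FH^2(X)=H^2(X,\cO_X)$, and this line maps isomorphically to $\operatorname{Gr}_F^0$ of the limit mixed Hodge structure. It has weight $2$, $1$ or $0$ in Type I, II or III.

Two things follow. All arcs tending to $X$ have the same type, which we call the type of $X$. In Types II and III, the image of $H^2(X,\QQ)$ contains $I_\QQ$.
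\end{say}

\begin{say}\label{disjoint}
A class $e$ is \emph{unigonal} if $e^2=0$ and $e\cdot L=1$. Such classes exist only for $m=1$. Assume $m=1$ and $d\ge2$. By Saint-Donat \cite{SD74}, a surface in $F$ is unigonal if and only if its resolution has a unigonal divisor class. It then has an elliptic fibration with fiber $E$ and section $\sigma$, and
\[
|L|=\sigma+|(d+1)E| .
\]

Any two unigonal classes $e,e'\in H$ differ by an element of $I$. Indeed, put $k=e\cdot e'$. Since $e-e'\in L^\perp$, we have $k\ge0$. Inequality \eqref{index} for $e+e'$ and $L$ gives $kd\le1$. So $k=0$ and $(e-e')^2=0$.
\end{say}

\begin{say}\label{boundary}
Let $\Gamma$ be the arithmetic group of $F$. Choose a marking. The limit of the arc in $\BB$ is the $\Gamma$-orbit of the pair $(I,\CC\,\omega|_I)$.

For $m=1$, $d\ge2$, the space $\hF$ is the semitoric compactification defined by the hyperplanes $e^\perp$ with $e$ unigonal. It comes with a morphism $\pi:\hF\to\BB$. By \ref{disjoint}, its construction specializes to the following description.
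\begin{enumerate}
\item If $H$ contains a unigonal class $e$, the limit of the arc is the $\Gamma$-orbit of $(I+\ZZ e,\ \CC\,\omega|_{I+\ZZ e})$.
\item Otherwise the limit is determined by the limit in $\BB$ and, in Type III, by the chamber of the arrangement containing the monodromy invariant.
\end{enumerate}
So the fibers of $\pi$ have dimension at most $1$, and the boundary of $\hF$ has dimension at most $2$. Every irreducible curve contracted by $\pi$ is the closure of a finite quotient of $\CC/\omega(I)$, with parameter $\omega(e)$.

Call a boundary point \emph{unigonal} if it is of the kind (1) with $\omega(e)=0$ for some $e$. Every fiber of $\pi$ contains finitely many unigonal points, and every contracted curve contains at least one. They are the boundary points of the closure of the unigonal divisor. This closure is $\QQ$-Cartier \cite[7.2]{Loo03}, hence $\pi$-ample, and so $\hF$ is projective.
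\end{say}

\begin{say}\label{typeII}
Let $T\supset F$ be the toroidal partial compactification over the Type II cusps. It maps properly onto the complement of the Type III points in $\hF$. Each of its boundary divisors is a finite quotient of an abelian scheme $\cA$ over a modular curve. The map $\cA\to\hF$ is the quotient by an abelian subscheme $\cB\subset\cA$, followed by a quasi-finite map.
\end{say}

\begin{say}\label{deform}
Finally, we need the following consequence of the smoothing theorem \cite{Fri83} and of the local Torelli theorem for Kulikov surfaces; see \cite{FS86} and \cite[\S4]{AE23}.

\emph{Let $M$ be a group of line bundles on $Y$ which embeds in $H$ as a lattice of signature $(1,r-1)$. Then $Y$ has a deformation over a smooth germ $S_M$ of dimension $20-r$, to which all bundles in $M$ extend, and whose general fiber is a smooth K3 surface. In Type II, for $M=\ZZ L$, the period map extends to a finite map of germs $S_M\to(T,z)$, where $z$ is the limit of the given arc.}
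\end{say}

\section{Closed surfaces of Type III}\label{sec:closed}

\begin{say}\label{components}
Let $X$ be a limit surface of Type III. Every stratum of $Y$ contains a triple point. So the minimal lc centers of $X$ form a finite set $S$, and every component meets $S$.

Let $X_i$ be a component of the normalization of $X$, and let $V\to X_i$ be its minimal resolution. The trivialization of $K_X$ gives a reduced divisor $B\in|-K_V|$, whose nonexceptional part is the conductor. The pair $(V,B)$ is crepant birational to a component of $Y$ with its double curve. Hence $V$ is rational and $B$ is a cycle of rational curves.

The gluing involution preserves the different on the normalized conductor. It follows that the points of $X_i$ over $S$ are exactly the images of the nodes of $B$.
\end{say}

\begin{lem}\label{torus}
Let $X$ be closed and of Type III. Then the evaluation map
\[
H^0(X,L)\to\bigoplus_{p\in S}L|_p
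\]
is an isomorphism. Moreover, a torus acts on $(X,L)$ so that its weights $w_p$ on the lines $L|_p$ are linearly independent.
\end{lem}

\begin{proof}
The evaluation map is onto by \ref{fujino}. A divisor lies in $|L|^\circ$ exactly when it misses $S$. With $v=\#S\ge1$ we get
\[
|L|^\circ\simeq(\CC^*)^{v-1}\times\CC^{h-v}.
\]

Let $A$ be the linear algebraic group of automorphisms of $X$ together with a lifting to $L$. It contains no additive group. Otherwise some $V\setminus B$ as in \ref{components} would be covered by affine lines, whereas it has logarithmic Kodaira dimension $0$. So $A^0$ is a torus. Stable pairs have finite automorphism groups, so all orbits of $A$ in $|L|^\circ$ have the same dimension. They are therefore closed, and are separated by the invariant regular functions.

Let $D_t$ be a meromorphic arc in $|L|^\circ$. Since $X$ is closed, the stable limit of $(X,D_t)$ has underlying polarized surface $(X,L)$ again. A family over a disc whose fibers are all isomorphic to $(X,L)$ is trivial near $0$. So $a_tD_t$ converges in $|L|^\circ$ for suitable $a_t\in A$. An invariant function thus has no pole along any arc, and is constant.

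We conclude that $|L|^\circ$ is a single orbit of $A$. Being irreducible, it is an orbit of $A^0$, so it is a torus. Hence $h=v$. Since $A^0$ contains the scalars, it has a dense orbit in $\bigoplus L|_p$, and the weights are independent.
\end{proof}

\begin{thm}\label{sphere}
Let $X$ be closed and of Type III. Every component of its normalization, taken with its conductor and polarization, is a plane with a triangle of lines or a smooth quadric with a quadrangle of lines. The sides are glued in pairs. The resulting cell complex $\Sigma$ is a sphere with vertex set $S$.
\end{thm}

\begin{proof}
By Lemma~\ref{torus}, no nonzero section of $L$ vanishes on $S$.

\emph{Double curves.} Let $C$ be a double curve of $X$. It is dominated by a component $B_1$ of some cycle $B$. So its normalization is $\PP^1$, with $k\le2$ points over $S$. By \ref{fujino}, a section of $L$ on this $\PP^1$ that vanishes at these $k$ points descends to $C$, and then extends to a section on $X$ vanishing on $S$. Therefore $L\cdot C\le k-1$. This forces $k=2$ and $L\cdot C=1$.

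The map $B_1\to C$ is birational. Otherwise the gluing involution would act on the normalization of $B_1$ and change the sign of the residue $dz/z$ of the $2$-form. It would then interchange $0$ and $\infty$, giving $k=1$.

\emph{Components.} Take $X_i$ and $(V,B)$ as in \ref{components}. A section of $K_V+L=L-B$ extends by zero to a section of $L$ on $X$ that vanishes on $S$. Hence $H^0(V,K_V+L)=0$. The Kawamata--Viehweg theorem and Riemann--Roch give $(K_V+L)\cdot L=-2$, that is,
\[
L\cdot B=L^2+2\quad\text{on }V .
\]
Riemann--Roch now gives $h^0(X_i,L)\ge L^2+2$. So $(X_i,L)$ has $\Delta$-genus zero, and $L$ embeds $X_i$ as a surface of minimal degree \cite{Fjt90}. By the previous step the conductor is an anticanonical divisor consisting of $L^2+2$ lines.

The Veronese surface has no lines. On a singular cone all lines pass through the vertex, and an lc boundary contains at most two of them. On a smooth scroll two of the lines must be sections of the ruling, which happens only on the quadric. This leaves the two cases of the statement.

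\emph{The complex.} Every edge of $\Sigma$ comes from exactly two sides. The links of the vertices are connected, because $X$ is Cohen--Macaulay. So $\Sigma$ is a closed connected surface. If it has $n_3$ triangles and $n_4$ quadrangles, then $n_3+2n_4=L^2=2h-4$, and
\[
\chi(\Sigma)=h-\tfrac12(3n_3+4n_4)+n_3+n_4=2 .\qedhere
\]
\end{proof}

\begin{say}\label{moduli}
Choose a section $s$ of $L$ with no zeros on $S$. Up to a scalar, in suitable toric coordinates it is $1+x+y$ on each plane, and
\[
1+x+y+\tau xy,\qquad\tau\in\CC^*,
\]
on each quadric. The gluing of two sides has to match their two corners and the zeros of $s$, so it is determined by $\Sigma$. An slc surface is determined by its normalization and the gluing \cite[5.3]{Kol13}, and $L=\cO_X(\operatorname{div}s)$.

Thus $(X,L)$ is determined by $\Sigma$, for which there are finitely many choices, and by one number $\tau$ for each quadric.
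\end{say}

\begin{say}\label{carlson}
Since $\Sigma$ is a sphere, the Mayer--Vietoris computation made for Kulikov surfaces in \cite[\S\S3.3, 4.1]{AE23} applies to $X$; it goes back to Carlson \cite{Car85}. It gives an exact sequence
\[
0\to H^2(\Sigma,\ZZ)\to H^2(X,\ZZ)\to\Lambda\to0 .
\]
Here $\Lambda$ is the group of collections of divisor classes on the components that have equal degrees on glued sides. The first term is the weight $0$ part, and it specializes to a subgroup of finite index in $I$.

Normalize $\eta$ so that $\eta(H^2(\Sigma,\ZZ))=\ZZ$. Then $\exp(2\pi i\eta)$ is the obstruction to gluing an element of $\Lambda$ to a line bundle. To compute it, represent the classes by divisors missing the corners. Then take the product, over all edges, of the ratio of the positions of the points cut out from the two sides.
\end{say}

\begin{lem}\label{cylinder}
Let $Q$ be a quadric component in Theorem~\ref{sphere}, with parameter $\tau$. There is a class $f\in H^2(X,\ZZ)$ with
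\[
f^2=0,\qquad f\cdot L=1,\qquad\exp(2\pi i\,\eta(f))=\tau^{\pm1}.
\]
Moreover, $m=1$ and $d\ge2$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_4\in S$ be the images of the corners of $Q$, in cyclic order. The torus of Lemma~\ref{torus} acts on $(Q,\cO(1,1))$, so
\[
w_{p_1}+w_{p_3}=w_{p_2}+w_{p_4}.
\]
The weights are independent, so after renumbering $p_1=p_2$ and $p_3=p_4$. Hence two opposite sides of $Q$ become loops in $\Sigma$. We may take them to be $\alpha=\{y=0\}$ and $\gamma=\{y=\infty\}$.

A loop separates the sphere. So the edges corresponding to $\alpha$ and $\gamma$ are bridges in the dual graph of $\Sigma$. Let $\Sigma_\alpha$ and $\Sigma_\gamma$ be the sets of faces that lie beyond these bridges, as seen from $Q$. They are nonempty and disjoint. Let $\Sigma'$ be the set of all remaining faces other than $Q$.

Consider the collection equal to $0$ on $\Sigma_\alpha\cup\Sigma_\gamma$, to $L$ on $\Sigma'$, and to the class of $\{y=\mathrm{const}\}$ on $Q$. It lies in $\Lambda$. Lift it to $f\in H^2(X,\ZZ)$ and put $g=L-f$. Writing $\deg$ for the total degree of a set of faces, we have
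\[
f\cdot g=1,\qquad f^2=\deg\Sigma'\ge0,\qquad g^2=\deg\Sigma_\alpha+\deg\Sigma_\gamma\ge2 .
\]
By \ref{fromX} and \eqref{index}, $f^2g^2\le1$. So $f^2=0$ and $\Sigma'$ is empty. Then $f\cdot L=1$, which gives $m=1$. Also $L^2=g^2+2\ge4$.

Since $\Sigma'$ is empty, the sides $x=0$ and $x=\infty$ are glued to each other, and $Q$ becomes a cylinder. Matching the zeros of $s$, we see that the gluing is $(0,\tau y)\sim(\infty,y)$. The curve $\{y=c\}$ meets this edge at the points $c$ and $\tau c$, and it meets no other edge. The formula for $\eta(f)$ follows from \ref{carlson}.
\end{proof}

\begin{cor}\label{countable}
For every Type III point $b\in\hF$ there are at most countably many closed limit surfaces $X$ with $b\in\Lim_{\hF}(X)$.
\end{cor}

\begin{proof}
These surfaces have Type III. By \ref{moduli}, finitely many of them have no quadric component.

Suppose that $X$ has a quadric component. Then $m=1$ and $d\ge2$. On any arc tending to $X$, the class $f$ of Lemma~\ref{cylinder} specializes to a unigonal class $e\in H$. Let $\delta$ generate $I$. By \ref{boundary}(1), the point $b$ leaves countably many possibilities for $\omega(e)/\omega(\delta)$. This ratio is a nonzero rational multiple of $\eta(f)$. So each parameter $\tau$ lies in a countable set, and we apply \ref{moduli} again.
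\end{proof}

\section{Limits of unigonal surfaces}\label{sec:unigonal}

\begin{thm}\label{pencil}
Let $m=1$ and $d\ge2$. If an arc of unigonal surfaces tends to $X$, then $X$ carries a line bundle $f$ with $f^2=0$ and $f\cdot L=1$.
\end{thm}

\begin{proof}
Let $\cX$ be the model. It is enough to find, after a base change, a fiber of the elliptic fibration on the generic fiber whose closure in $\cX$ is Cartier. Suppose that there is none.

\emph{Step 1: a general divisor.} Choose a section $s_0$ of $\cL$ whose restriction to $X$ is general. Let $\cD$ be its divisor and $D=\cD|_X$. By Lemma~\ref{general} and inversion of adjunction, $(\cX,X+\cD)$ is lc. Hence no lc center of $(\cX,\cD)$ is contained in $X$. After a base change,
\[
\cD=\cS+\cE_1+\dots+\cE_{d+1},
\]
where $\cS$ is the closure of the section and the $\cE_i$ are closures of distinct fibers.

Intersections of these divisors are unions of lc centers. So the $\cE_i$ are pairwise disjoint, and $\cE_i\cap\cS$ is a section over the disc. Let $p_i$ be its point on $X$. Since $\cD$ is Cartier, $\cE_i$ is Cartier away from $p_i$. By our assumption, $p_i$ is then a singular point of $X$. The set $\cS\cap\operatorname{Sing}X$ is finite, because $D$ contains no double curve.

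By adjunction, the normalization $\cS^\nu$ is a family of nodal curves of genus $0$, with $d+1\ge3$ disjoint marked sections in its smooth locus. Let $u$ be the coordinate on the base of the elliptic fibration which takes the values $u_1=0$, $u_2=1$, $u_3=\infty$ on $\cE_1,\cE_2,\cE_3$. It extends to a morphism $\cS^\nu\to\PP^1$, the stabilization with respect to these three sections.

\emph{Step 2: for $i=1,2,3$, some component $V_i$ of $X$ has $u\equiv u_i$.} The curve $\cE_i\cap X$ has degree $1$, so it is irreducible and generically reduced. It is a flat limit of curves of arithmetic genus $1$, so its reduction $C_i$ has arithmetic genus at least $1$. A nonzero section of $\omega_{C_i}\subset\omega_D=L|_D$ extends to $X$, since $H^1(X,\cO_X)=0$. So there is a section $s_1$ of $\cL$ that does not vanish on $C_i$.

Consider the divisors $\cD(c)$ of $s_0+cs_1$, for small $c\in\CC$. Step 1 applies to all of them. Regard $s_0+cs_1$ as a section of the reflexive pullback of $\cL(-\cS)$ to $\cS^\nu$. The threefold $\cX$ is smooth at the generic points of $\cS\cap X$. So for $c=0$ the zero divisor of this section is exactly the sum of the marked sections. For small $c$, therefore, the $i$-th marked section deforms holomorphically to a section $\xi(c)$. It is cut out by a component $\cE_i(c)$ of $\cD(c)$.

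By Step 1, the value of $\xi(c)$ at $t=0$ lies over the finite set $\cS\cap\operatorname{Sing}X$. Hence it does not depend on $c$. Thus the value of $u$ on $\cE_i(c)$ is a holomorphic map $u_i(c,t)$ to $\PP^1$ with $u_i(c,0)=u_i$.

Near a general point of $C_i$, the functions $t$ and $c=-s_0/s_1$ are part of a coordinate system on $\cX$. The level sets of $c$ there are the $\cE_i(c)$, so $u=u_i(c,t)$. Hence $u\equiv u_i$ on the component $V_i$ of $X$ that contains $C_i$.

\emph{Step 3: the Weierstrass model.} Write the generic fiber birationally as
\[
y^2=x^3+a(u,t)\,x+b(u,t),
\]
where $a$ and $b$ are forms of degrees $8$ and $12$ on the $u$-line. After a base change and a rescaling, $a$ and $b$ are regular at $t=0$, and their values $a_0,b_0$ there are not both zero. This defines a normal Gorenstein threefold $\cW$ over the disc, with $K_\cW\sim0$ and with integral central fiber $W$.

The generators of $K_\cX$ and $K_\cW$ differ by a power of $t$, up to a unit. So for some integer $k$ the log discrepancies of every divisor $E$ over $\cX$ satisfy
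\[
A(E;\cW,W)=A(E;\cX,X)-k\ord_E t .
\]
Taking $E=W$ shows that $k\ge0$. Taking $E=V_i$ then shows that $A(V_i;\cW,W)\le0$. By Step 2, the center of $V_i$ on $\cW$ lies in the fiber $W_i$ of $W$ over $u_i$.

Suppose that $\ord_{u_i}a_0<4$ or $\ord_{u_i}b_0<6$. If $4a_0^3+27b_0^2\not\equiv0$, then $W$ has Du Val singularities along $W_i$. Otherwise $W$ has the equation $y^2=(x-r)^2(x+2r)$ with $\ord_{u_i}r\le1$, so it has only normal crossings and pinch points along $W_i$. In both cases $(W,\theta W_i)$ is slc near $W_i$ for small $\theta>0$. By inversion of adjunction, $(\cW,\,W+\theta\{u=u_i\})$ is lc near $W_i$. This gives $A(V_i;\cW,W)>0$, which is false.

So $a_0$ vanishes to order at least $4$, and $b_0$ to order at least $6$, at three distinct points. Their degrees are $8$ and $12$, so $a_0=b_0=0$. This is a contradiction.
\end{proof}

\section{Existence and projectivity of the quotient}

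\begin{thm}\label{exists}
For every limit surface $X$ the set $\Lim_{\hF}(X)$ is finite. Hence $U\to F$ extends to morphisms $\oU^\nu\to\oP^\nu\to\hF$.
\end{thm}

\begin{proof}
We may assume that $X$ has Type II or III. By \ref{fromX} and \ref{boundary}, the limit in $\BB$ of an arc tending to $X$ is determined by $\eta$ and by discrete data: the sublattice $I$ and the specialization map to the marked K3 lattice. So $\Lim_{\BB}(X)$ is countable. It is Zariski closed, hence finite. This proves the theorem when $\hF=\BB$.

Let $m=1$, $d\ge2$, and suppose that $\Lim_{\hF}(X)$ is infinite. It lies in finitely many fibers of $\pi$. So it contains a contracted curve, and therefore a unigonal point. Choose an arc tending to $X$ with this limit, and a Kulikov model dominating its model. There is a unigonal class $e\in H$ with $\omega(e)=0$. By \ref{periods} it comes from a line bundle on $Y$.

Apply \ref{deform} to the lattice spanned by $L$ and $e$, and contract as in \ref{kulikov}. We obtain an arc of unigonal surfaces tending to $X$. By Theorem~\ref{pencil}, $X$ carries a line bundle $f$ with $f^2=0$ and $f\cdot L=1$.

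Now take \emph{any} arc tending to $X$. The bundle $f$ specializes to a unigonal class with zero period, so the limit of the arc is a unigonal point. Finitely many fibers of $\pi$ contain only finitely many such points, a contradiction.

The last assertion follows from Lemma~\ref{criterion} and \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove the universal property. Let $\varphi$ be an invariant morphism from $\oU^\nu$ or $\oP^\nu$. Its image $Z_0$ is proper, and $\varphi$ is induced by a rational map $F\dashrightarrow Z_0$. Let $Z\subset\hF\times Z_0$ be the closure of the graph, and let $\rho:Z\to\hF$ be the projection. We must show that $\rho$ is an isomorphism. Since $\hF$ is normal and $\rho$ is proper and birational, it is enough to show that its fibers are finite.

By Lemma~\ref{criterion} and Theorem~\ref{exists}, all the sets $\Lim_Z(X)$ are finite. So there is a surjective morphism $\oP^\nu\to Z$, and these sets cover $Z$. Also $\rho(\Lim_Z(X))\subset\Lim_{\hF}(X)$.

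\emph{Type I.} The fiber over a point $X\in F$ is $\Lim_Z(X)$, which is finite.

\emph{Type III.} By Lemma~\ref{toclosed}, $\rho^{-1}(b)$ is covered by the sets $\Lim_Z(X)$ with $X$ closed and $b\in\Lim_{\hF}(X)$. By Corollary~\ref{countable} it is countable, hence finite.

\emph{Type II.} We first show that $T\dashrightarrow Z$ is a morphism. Let $z$ be a boundary point of $T$, and choose an arc with limit $z$. Take the deformation over $S_M$, $M=\ZZ L$, given by \ref{deform}. Contract it as in \ref{kulikov}, and extend a divisor from $|L|^\circ$. This gives a map $S_M\to\oP$. It lifts to $\oP^\nu$, and so induces a map $S_M\to Z$. The map of germs $S_M\to(T,z)$ is finite and surjective. So the closure of the graph of $T\dashrightarrow Z$ has a finite fiber over $z$. Since $T$ is normal, we get a morphism $r:T\to Z$. By properness its image contains every Type II fiber of $\rho$.

The set where $\rho$ has infinite fibers is closed, and its image in $\BB$ contains no Type III point. The closure of every Type II curve in $\BB$ does contain a Type III point. So this image is finite.

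Take $\cB\subset\cA$ as in \ref{typeII}. Over a general point of the modular curve, $\rho$ is finite and $\rho\circ r$ contracts the cosets of $\cB$. So $r$ contracts them too. By continuity, the identity $r(a+a')=r(a)$ for $a\in\cA$, $a'\in\cB$ holds over every point of the curve. A fiber of $\cA\to\hF$ is a finite union of cosets. Hence the Type II fibers of $\rho$ are finite.
\end{proof}

\begin{exmp}\label{example}
Let $Y_1,Y_2$ be general rational elliptic surfaces with sections $\sigma_1,\sigma_2$ and with isomorphic smooth fibers $E$. Glue them along $E$ so that the sections meet. The result is a Weierstrass fibration over a nodal conic. Smoothing the conic and extending the Weierstrass coefficients gives a Type II degeneration of elliptic K3 surfaces.

The class $L_0=\sigma+(d+1)E$ has a nef extension that restricts to $\sigma_1+dE$ on $Y_1$ and to $\sigma_2+E$ on $Y_2$. The contraction defined by $L=mL_0$ gives a limit surface $X$ whose automorphism group, as a polarized surface, is finite. One of its components is a general del Pezzo surface of degree $1$, which has $8$ moduli. By Lemma~\ref{general}, $\oU$ contains a family of Type II pairs of dimension at least $8+(h-1)$.

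For $m=1$ the class $E$ is unigonal and monodromy invariant. So for $d\ge2$ the morphism $\hF\to\BB$ is not an isomorphism.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{notflat}]
The general fiber of $\oR\to\oU$ has dimension $h-1$. Suppose that all fibers do. Then the closure of $R$ in $\oU^\nu\times\oU$ is an equidimensional family of cycles over a normal base. It defines a morphism $\chi$ from $\oU^\nu$ to the Chow variety of $\oU$ \cite[I.3.17, I.3.21]{Kol96}. This morphism is invariant, so it factors through $q$.

The image in $\oU$ of a point $y$ lies on the cycle $\chi(y)$. Hence every fiber of $q$ has dimension at most $h-1$. The preimage of the boundary of $\hF$ then has dimension at most $2+(h-1)$. This contradicts Example~\ref{example}.

Finally, consider an extension of $R$ which is finite over $\oU\times\oU$ and has flat projections. Flat maps are open, so the preimage of $U\times U$ is dense in it, and its image is $\oR$. By flatness $\oR\to\oU$ would be equidimensional.
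\end{proof}

\section{Related questions}

\begin{say}
Some closedness condition is needed in a statement like Theorem~\ref{notflat}. On the stack of pairs $(X,\epsilon D)$, the relation ``to have the same underlying polarized surface'' has smooth projections, by \ref{fujino}. Its classes are the sets $P(X)$, which need not be closed. Theorem~\ref{main} identifies the largest separated quotient of this relation, after normalization.
\end{say}

\begin{say}
Alexeev raised the same question for abelian surfaces \cite[\S5]{Ale94}. For a principal polarization there is nothing to divide by, and one gets the second Voronoi compactification \cite{Ale02}. For other polarizations, Theorem~\ref{main} suggests Looijenga's modification along the locus where $|L|$ has a fixed component. We have not proved this. The complex $\Sigma$ is then a torus, so its loops need not separate, and Lemma~\ref{cylinder} needs another argument.
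\end{say}

\begin{say}
The proof of Lemma~\ref{torus} makes little use of the dimension. It would be interesting to describe the closed maximal degenerations of polarized hyperk\"ahler manifolds in the same way. In particular, is the difference between the quotient and the Baily--Borel compactification again governed by the fixed components of $|L|$?
\end{say}

\end{document}
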